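\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notations}{Notations}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Location and multiplicity of blow-up]{Location and multiplicity of blow-up for the linearly perturbed Yamabe problem on manifolds with umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where solutions of the linearly perturbed scalar-flat Yamabe problem blow up, when the boundary is umbilic, the Weyl tensor has no zeros on it and $n\ge6$. A sequence of bounded energy, with any number of bubbles, can concentrate only at critical points of an explicit function. Conversely, any set of nondegenerate critical points at which the perturbation is positive occurs, with any multiplicities. The energy bound cannot be removed.
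\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem asks for a metric of constant scalar curvature in the conformal class of a closed manifold. Existence and compactness of solutions are surveyed in \cite{BM}. A small linear perturbation of the equation may destroy compactness. Single bubbles were found in \cite{EPV}, where the blow-up point is governed by the ratio between the perturbation and the norm of the Weyl tensor. Clusters were found in \cite{PV}, and towers in \cite{MPV,P}.

On a compact manifold $(M,g)$ with boundary, Escobar \cite{E} asked for a conformal metric with zero scalar curvature and constant boundary mean curvature. We consider manifolds of positive type, that is, with positive Sobolev quotient $Q(M,\partial M)$. Compactness was proved under generic assumptions in \cite{Al,GM1}. For umbilic boundary, and apart from the ball, Gong, Kim, Musso and Wei \cite{GKMW1,GKMW2} recently showed that it holds for $n\le21$ and can fail for $n\ge22$.

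The linear perturbation of Escobar's problem is
\begin{equation}\label{P}
\begin{cases}
-\Delta_gv+\frac{n-2}{4(n-1)}R_gv=0&\text{in }M,\\
\partial_\nu v+\frac{n-2}2h_gv+\e\gamma v=(n-2)v^{\frac n{n-2}}&\text{on }\partial M,
\end{cases}
\end{equation}
where $\nu$ is the outer normal, $h_g$ is the mean curvature, $\gamma$ is smooth and $\e>0$ is small. Ghimenti, Micheletti and Pistoia built blowing-up solutions for non-umbilic boundary in \cite{GMP1}. In \cite[Theorem 1]{GMP2} they did so for umbilic boundary, assuming that $n\ge11$, that $\gamma>0$ and that the Weyl tensor has no zeros on $\partial M$. Related constructions for $n\ge8$ are in \cite{GM3,V}, and compactness for $\gamma<0$ is in \cite{GM2}. The theorem of \cite{GMP2} does not say where the solutions concentrate, and its authors raise the following question.
\begin{itemize}
\item[(Q)] \emph{Which geometric function has the blow-up points of \eqref{P} as its critical points?}
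\end{itemize}

Let $\bar W$ be the Weyl tensor of $\partial M$, and let $W_\nu=W_g(\nu,\cdot,\nu,\cdot)$, where $W_g$ is the Weyl tensor of $M$. On $\partial M$ set
\begin{equation}\label{W}
\cW=|\bar W|^2+\frac{8(3n^3-18n^2+21n+14)}{(n^2-1)(n-3)(n-4)}\,|W_\nu|^2 .
\end{equation}
On an umbilic boundary $|W_g|^2=|\bar W|^2+\frac{4(n-2)}{n-3}|W_\nu|^2$. So for $n\ge6$ the function $\cW$ is positive exactly where $W_g\neq0$, and for $n=6$ it equals $|W_g|^2$.

Up to a subsequence, positive solutions which are bounded in $H^1(M)$ split into a weak limit and finitely many bubbles. The \emph{multiplicity} of a blow-up point is the number of bubbles which concentrate there. Our main result answers (Q).

\begin{thm}\label{main}
Let $(M,g)$ be a compact connected manifold of positive type and dimension $n\ge6$, with umbilic boundary. Suppose that $W_g$ has no zeros on $\partial M$. Let $\gamma$ be smooth and set
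\[
\Gamma=\gamma\,\cW^{-1/4}\quad\text{on }\partial M .
\]
\begin{itemize}
\item[(i)] Let $v_\e$, $\e\to0$, be a sequence of positive solutions of \eqref{P}, bounded in $H^1(M)$. If $n\le10$, suppose that $v_\e\rightharpoonup0$. Then every blow-up point $q$ satisfies $\gamma(q)\ge0$ and $d\Gamma(q)=0$.
\item[(ii)] Let $q^1,\dots,q^l$ be distinct nondegenerate critical points of $\Gamma$ at which $\gamma>0$, and let $k_1,\dots,k_l\ge1$. For all small $\e$ there is a positive solution $v_\e$ such that the family is bounded in $H^1(M)$, tends weakly to zero, and blows up exactly at $q^1,\dots,q^l$, with multiplicities $k_1,\dots,k_l$.
\item[(iii)] Suppose only that $\gamma$ is positive somewhere on $\partial M$, and let $k\ge1$. For all small $\e$ there is a positive solution which is, up to $o(1)$ in $H^1(M)$, a tower of $k$ bubbles. Its centre approaches the set of maximum points of $\Gamma$.
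\end{itemize}
\end{thm}

A nonzero weak limit can be treated in the same dimensions. A solution is called nondegenerate if the linearized problem at it has no kernel.

\begin{thm}\label{weak}
Let $(M,g)$ and $\gamma$ be as above, and let $v_0$ be a positive solution of \eqref{P} with $\e=0$. Set
\[
\Gamma=\begin{cases}
\gamma\,\cW^{-1/4}&\text{if }n\ge11,\\
\gamma\,(\cW+1935360\,v_0)^{-1/4}&\text{if }n=10,\\
\gamma\,v_0^{-2/(n-2)}&\text{if }6\le n\le9 .
\end{cases}
\]
Then the conclusion of \textup{(i)} holds for every sequence with $v_\e\rightharpoonup v_0$. If $v_0$ is nondegenerate, \textup{(ii)} and \textup{(iii)} hold with the bubbles added to the weak limit $v_0$.
\end{thm}

Neither assumption on the sequence in Theorem \ref{main}(i) can be dropped.

\begin{prop}\label{sharp}
For every $n\ge6$ there are $(M,g)$ and $\gamma>0$ as in Theorem \ref{main}, and a sequence of positive solutions with $\e\to0$, which blows up at a point where $d(\gamma\cW^{-1/4})\ne0$. If $n\le10$, the sequence can be taken bounded in $H^1(M)$.
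\end{prop}

Some comments are in order.
\begin{itemize}
\item[(1)] The theorem of \cite{GMP2} is the existence statement in (iii) for $k=1$, $n\ge11$ and $\gamma>0$. Part (i) makes no assumption on the relative sizes or positions of the bubbles, so it covers all clusters and towers.

\item[(2)] If $\Gamma$ is a Morse function and $0$ is not a critical value, (i) and (ii) give the complete list of blow-up sets and multiplicities. For general $\gamma$, the condition in (i) is necessary and sufficient in the following sense. The proof of (i) allows potentials $\gamma_\e\to\gamma$ in $C^\infty$. Conversely, an arbitrarily small change of $\gamma$ turns a critical point with $\gamma\ge0$ into a nondegenerate one with $\gamma>0$. By (ii) and a diagonal argument, it is a blow-up point for some $\gamma_\e\to\gamma$. For a fixed $\gamma$ we do not decide which degenerate critical points occur, beyond (iii).

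\item[(3)] The obstacle in \cite{GMP2} was a linear problem on the half-space, which we solve in closed form in Lemma \ref{corr}. The energy of such correctors was estimated in \cite{KMW}. In \cite{GKMW1,GKMW2} it is evaluated exactly for polynomial perturbations of the metric, without a formula for the corrector. That method offers another route to the constant in \eqref{W}.

\item[(4)] Both directions follow from one local Pohozaev-type expansion, Proposition \ref{bal}. Unlike the multi-bubble analysis of \cite{D} and the towers of \cite{P}, it needs no sharp pointwise bound on the remainder. Controlling interactions by ordering the scales is an idea of Bahri \cite{Ba}. Pohozaev identities were used to solve reduced problems in \cite{PWY}. The example of unbounded energy follows the scheme of Wei and Yan \cite{WY}.
\end{itemize}

Section \ref{s2} introduces the corrected bubbles and Section \ref{s3} contains the reduction. Section \ref{s4} expands the energy and its variations. The theorems are proved in Section \ref{s5}. The Appendix contains the computation of \eqref{W} and the proof of Proposition \ref{sharp}.

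\section{Preliminaries and variational framework}\label{s2}

\begin{notations}
We write $\Sigma=\partial M$, $m=\frac{n-2}2$, $p=\frac n{n-2}$ and $f(s)=(n-2)s_+^p$. Points of $\R^n_+$ are $y=(z,t)$, with $z\in\R^{n-1}$ and $t\ge0$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $\e$. Limits are taken along a sequence $\e\to0$, and we pass to subsequences freely. Estimates proved in this way are uniform on the parameter sets used below.
\end{notations}

Under the change of metric $g\mapsto\Lambda^{4/(n-2)}g$, the functions $v$, $\gamma$ and $\cW$ are multiplied by $\Lambda^{-1}$, $\Lambda^{-1/m}$ and $\Lambda^{-4/m}$. Hence $\Gamma$ is invariant, and by \cite{E} we may assume $R_g=0$ and $h_g>0$. Put $h_\e=mh_g+\e\gamma>0$ and
\[
\langle u,\varphi\rangle=\int_M\nabla u\cdot\nabla\varphi+\int_\Sigma h_\e u\varphi,\qquad
J(u)=\frac12\langle u,u\rangle-\frac{n-2}{p+1}\int_\Sigma u_+^{p+1}.
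\]
The nonzero critical points of $J$ are the positive solutions of \eqref{P}.

\begin{rem}\label{fermi}
We use the conformal Fermi coordinates of Marques \cite[Propositions 3.1 and 3.2]{M}; see also \cite[Sections 2 and 4]{GMP2}. There are metrics $\tilde g=\Lambda_q^{4/(n-2)}g$, smooth in $q\in\Sigma$, with $\Lambda_q(q)=1$ and with the following properties in the Fermi coordinates $y=y_q$ of $\tilde g$ at $q$. One has $\det\tilde g=1+O(|y|^{2n})$, $h_{\tilde g}=O(|y|^{2n-1})$, $R_{\tilde g}=O(|y|^2)$ and
\[
\tilde g^{ab}=\delta_{ab}+\tfrac13\bar R_{acbd}z_cz_d+E_{ab}t^2+O(|y|^3),\qquad 1\le a,b\le n-1 .
\]
Here $E_{ab}=R_{nanb}(q)$ is trace free. The Ricci tensor of $\Sigma$ vanishes at $q$, so $W_\nu(q)=\frac{n-3}{n-2}E$. Let $T=R_{nanb,ab}(q)$, and let $\operatorname{av}$ denote the average over the spheres on which $|z|$ and $t$ are constant. Then
\begin{align}
\operatorname{av}\,(\tilde g^{ab}-\delta_{ab})z_az_b&=\frac{T}{n^2-1}t^2|z|^4+\frac{|E|^2}{2(n-1)}t^4|z|^2+O(|y|^7),\label{av1}\\
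\operatorname{av}R_{\tilde g}&=-\frac{|\bar W|^2}{12(n-1)}|z|^2-(T+|E|^2)t^2+O(|y|^3).\label{av2}
\end{align}
\end{rem}

The standard bubble is $U=Q^{-m}$, where $Q=|z|^2+(1+t)^2$. It is harmonic, and $-\partial_tU=f(U)$ on $t=0$. Set
\[
j_0=-mU-y\cdot\nabla U,\qquad j_a=-\partial_{z_a}U\quad(1\le a\le n-1).
\]
These functions span the kernel of the linearized problem in $\dot H^1(\R^n_+)$; see \cite[Lemma 6]{GMP1}. We correct $U$ as in \cite{GMP2}, but by an explicit function. Let
\[
H_0=E_{ab}\partial^2_{ab}U,\qquad H_j(z,t)=\int_0^\infty\frac{s^{j-1}}{(j-1)!}H_0(z,t+s)\,ds\quad(1\le j\le4).
\]

\begin{lem}\label{corr}
Let $b_1=\frac1{3(n-1)(n-2)}$, $b_2=\frac n{6(n-1)(n-2)}$ and $b_3=\frac n{12(n-2)}$. The function
\[
v_q=\Big(\frac{t^3}6+b_1\Big)H_1+\Big(\frac{t^2}4+b_2\Big)H_2+\Big(\frac t4+b_3\Big)H_3+\frac14H_4
\]
satisfies $|\nabla^lv_q|\le C_l(1+|y|)^{4-n-l}$ for all $l$, has $\operatorname{av}v_q=0$, and solves
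\[
-\Delta v_q=t^2H_0\ \text{ in }\R^n_+,\qquad-\partial_tv_q=f'(U)v_q\ \text{ on }t=0 .
\]
\end{lem}

\begin{proof}
Since $E$ is trace free, $H_0=n(n-2)E_{ab}z_az_bQ^{-(n+2)/2}$. This gives the bounds and the zero averages. Each $H_j$ is harmonic and $\partial_tH_j=-H_{j-1}$, so
\[
\Delta(t^lH_j)=l(l-1)t^{l-2}H_j-2lt^{l-1}H_{j-1}.
\]
The interior equation follows. Next multiply $Q\,\partial_tH_0=-(n+2)(1+t)H_0$ by $t^j/j!$ and integrate by parts on $(0,\infty)$. At $t=0$ we obtain
\[
(1+|z|^2)H_j=(n-2j)H_{j+1}+(j+1)(n-j)H_{j+2},\qquad j=0,1,2 .
\]
On $t=0$ we have $-\partial_tv_q=b_1H_0+b_2H_1+b_3H_2$ and $f'(U)=n/(1+|z|^2)$. So the boundary condition follows from $nb_1=2b_2$, $(n-1)b_2=2b_3$ and $12(n-2)b_3=n$.
\end{proof}

Fix a radial cut-off function $\chi_0$, equal to $1$ near the origin and with small support. The corrected bubble is
\[
W_{\delta,q}=\chi_0(y)\,\Lambda_q\,\delta^{-m}(U+\delta^2v_q)(y/\delta)+(1-\chi_0(y))\,\delta^m .
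\]
It does not depend on the orthonormal frame used to define $y_q$. Its normalized parameter derivatives, at a fixed point of $M$, are denoted by $\partial_0=\delta\partial_\delta$ and $\partial_a=\delta\partial_{q_a}$.

Let $\rho=\delta+d(\cdot,q)$. For a family of functions we write $s_{\delta,q}=\cO(\delta^\alpha\rho^\beta)$ if, in the coordinates $y_q$,
\[
|\partial_q^k(\delta\partial_\delta)^l\partial_y^js_{\delta,q}|\le C_{jkl}\,\delta^\alpha\rho^{\beta-j}\quad\text{for all }j,k,l .
\]
Here $\partial_q$ is taken at fixed $y$; away from $q$ any fixed chart may be used. Then $W_{\delta,q}\asymp\delta^m\rho^{2-n}$ on $M$, and near $q$
\begin{equation}\label{symb}
W_{\delta,q}=\delta^{-m}U(y/\delta)+\cO(\delta^m\rho^{3-n}).
\end{equation}
Note that $\bar R_{acbd}z_d\,\partial_{z_b}U=0$. By conformal covariance, Remark \ref{fermi} and Lemma \ref{corr}, the residual $J'(W_{\delta,q})$ is integration against densities
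\begin{equation}\label{res}
\cO(\delta^m\rho^{3-n})\ \text{ on }M,\qquad
\cO(\delta^m\rho^{4-n})+\e\,\cO(\delta^m\rho^{2-n})\ \text{ on }\Sigma .
\end{equation}
Compute their norms in $L^{2n/(n+2)}(M)$ and $L^{(p+1)/p}(\Sigma)$. It follows that any functional obeying the pointwise bounds \eqref{res} has norm $\lesssim\mathfrak r(\delta):=\e\delta+\delta^3|\log\delta|+\delta^m$. We set
\[
e(\delta)=\frac{\delta^4}{n-6}\ \text{ if }n\ge7,\qquad e(\delta)=\delta^4\log\frac1\delta\ \text{ if }n=6 .
\]
Then $\delta^{2m}=o(e(\delta))$ and $\mathfrak r(\delta)^2=o(\e\delta+e(\delta))$.

A \emph{configuration} is a fixed number of pairs $(\delta_i,q_i)$, depending on $\e$, such that $\delta_i\to0$ and, for $i\ne j$,
\[
\eta_{ij}:=(\delta_i\delta_j)^md_{ij}^{2-n}\to0,\qquad\text{where }d_{ij}=\delta_i+\delta_j+d(q_i,q_j).
\]
We write $W_i$ and $\rho_i$ for the objects attached to $(\delta_i,q_i)$. Two known facts will be used.
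\begin{itemize}
\item[(F1)] \cite[Theorem 1.3]{APS} If $v_\e$ are positive solutions bounded in $H^1(M)$, then along a subsequence $v_\e=v_0+\sum W_i+o(1)$ in $H^1(M)$ for some configuration. Here $v_0$ is zero or a positive solution for $\e=0$.
\item[(F2)] Let $u_\e$ be harmonic, with $\partial_\nu u_\e+a_\e u_\e=f(u_\e)+b_\e$, where the metrics and the functions $a_\e,b_\e$ converge smoothly. If $u_\e$ converges in $H^1$ on a relatively open set, it converges there in $C^1_{loc}$. This is Moser iteration followed by Schauder estimates.
\end{itemize}
In particular the blow-up points in (F1) are the limits of the $q_i$.

\section{The finite dimensional reduction}\label{s3}

\begin{lem}\label{inter}
For two distinct bubbles of a configuration,
\begin{gather}
\int_\Sigma W_i^pW_j+\int_M\frac{W_iW_j}{\rho_i\rho_j}\lesssim\eta_{ij},\qquad
\int_\Sigma W_iW_j+\int_M\rho_iW_iW_j\lesssim d_{ij}\eta_{ij},\label{i1}\\
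\int_\Sigma(W_iW_j)^{\frac{p+1}2}\lesssim\eta_{ij}^{\frac{p+1}2}|\log\eta_{ij}|,\label{i2}\\
\int_\Sigma f'(W_i)\,\partial_0W_i\,W_j\gtrsim\eta_{ij}\quad\text{if }\delta_i\le\delta_j.\label{i3}
\end{gather}
\end{lem}

\begin{proof}
Write $d=d_{ij}$. On $\{\rho_i\le d/4\}$ we have $\rho_j\asymp d$, and symmetrically. Elsewhere $\rho_i\asymp\rho_j\gtrsim d$. Integrating the powers of $\rho_i,\rho_j$ over these three regions gives \eqref{i1} and \eqref{i2}. The same splitting gives
\[
\int_{\Sigma\cap\{\rho_i\ge L\delta_i\}}W_i^pW_j\lesssim(L^{-1}+\delta_i/d)\,\eta_{ij}.
\]
If $\delta_i\le\delta_j$, then $\delta_i/d\to0$, and $W_j/W_j(q_i)\to1$ on $\{\rho_i\le L\delta_i\}$. So the integral in \eqref{i3} equals $\big(m\int_{\R^{n-1}}f(U)+o(1)\big)\delta_i^mW_j(q_i)$.
\end{proof}

We also record two pointwise inequalities. Let $a_i>0$, $|y_i|\lesssim a_i$, $a=\sum a_i$ and $y=\sum y_i$. Expanding around the largest $a_i$, and using $1<p\le2$, we get
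\begin{gather}
\Big|f(a)-\sum f(a_i)\Big|+\Big|f'(a)y-\sum f'(a_i)y_i\Big|\lesssim\sum_{i<j}(a_ia_j)^{\frac p2},\label{p1}\\
\Big|f(a)y-\sum_{i,j}f(a_j)y_i-\sum_{i\ne j}f'(a_i)a_jy_i\Big|\lesssim\sum_{i<j}(a_ia_j)^{\frac{p+1}2}.\label{p2}
\end{gather}

Fix a nonzero smooth radial function $\zeta(z)\ge0$, compactly supported in $1<|z|<2$. On $\Sigma$ define
\[
Z_{ia}=\delta_i^{-n/2}(\zeta j_a)(y_{q_i}/\delta_i),\qquad0\le a\le n-1 .
\]
We identify $Z_{ia}$ with the functional $\varphi\mapsto\int_\Sigma Z_{ia}\varphi$. We have $|Z_{ia}|\lesssim W_i^p$. By \eqref{symb} and \eqref{i1}, the matrix $\big(Z_{ia}(\partial_bW_j)\big)$ tends to a positive diagonal matrix.

We need the linear theory in two settings. From now on $\theta>0$ is a small constant depending only on $(M,g)$.
\begin{itemize}
\item[(G)] $\mathcal H=H^1(M)$, and $w=v_0$ is zero or a nondegenerate solution for $\e=0$.
\item[(L)] A point $x\in\Sigma$ and a radius $r\le\theta$ are given, possibly depending on $\e$, with $\delta_i+d(q_i,x)=o(r)$ for all $i$. Let $\xi$ be the Fermi coordinates of $g$ at $x$, and let $\Omega_r=\{|\xi|<r\}$. The space $\mathcal H$ consists of the functions in $H^1(\Omega_r)$ which vanish on $|\xi|=r$. The norm is $\|\varphi\|^2=\int_{\Omega_r}(|\nabla\varphi|^2+r^{-2}\varphi^2)$, and $0\le w\le4\theta r^{-m}$.
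\end{itemize}

\begin{lem}\label{lin}
In either setting let $\Psi=w+\sum W_i$. For small $\e$, all $c=(c_{ia})$ and all $\varphi\in\mathcal H$ annihilated by every $Z_{ia}$,
\[
\|\varphi\|+|c|\lesssim\Big\|J''(\Psi)\varphi-\sum c_{ia}Z_{ia}\Big\|_{\mathcal H^*}.
\]
\end{lem}

\begin{proof}
Suppose that the left side equals $1$ and the right side tends to $0$. Rescale at $q_i$ by $\delta_i$. Then $\Psi$ tends to $U$ locally uniformly outside a finite set, and $\varphi$ tends weakly to some $\varphi_i\in\dot H^1(\R^n_+)$. Points have zero capacity, so $\varphi_i$ solves the linearized problem with boundary source $\sum_a(\lim c_{ia})\zeta j_a$. Testing with $j_b$ gives $c_{ib}\to0$. Thus $\varphi_i$ is a combination of the $j_a$, and the constraints give $\varphi_i=0$. It follows that $\int_\Sigma W_i^{p-1}\varphi^2\to0$.

In case (G) the weak limit of $\varphi$ solves the linearized problem at $v_0$. So it vanishes, and $\int_\Sigma w^{p-1}\varphi^2\to0$. In case (L) this integral is at most $C\theta^{p-1}\|\varphi\|^2$. Now test with $\varphi$ and use $\Psi^{p-1}\le w^{p-1}+\sum W_i^{p-1}$. We find $\|\varphi\|\to0$, a contradiction.
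\end{proof}

\begin{prop}\label{red}
In setting \textup{(G)}, for small $\e$ there is a unique small pair $(\phi,c)$ such that $Z_{ia}(\phi)=0$ for all $i,a$, and $u=\Psi+\phi$ solves
\begin{equation}\label{proj}
J'(u)=\sum c_{ia}Z_{ia}.
\end{equation}
It satisfies $\|\phi\|+|c|\lesssim\|J'(\Psi)\|\to0$ and is of class $C^1$ in the parameters $(\delta_i,q_i)$. At a critical point of the reduced functional $I=J(u)$ one has $c=0$.
\end{prop}

\begin{proof}
By \eqref{res}, \eqref{p1} and \eqref{i2} we have $J'(\Psi)\to0$. The operator in Lemma \ref{lin} is Fredholm of index zero, hence uniformly invertible. Moreover $\|J''(\Psi+\phi)-J''(\Psi)\|\lesssim\|\phi\|^{p-1}$. The contraction principle and the implicit function theorem give $(\phi,c)$.

Let $\partial_{jb}$ be the derivative $\partial_b$ in the parameters of the $j$th bubble. Differentiating the constraints gives
\begin{equation}\label{mat}
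Z_{ia}(\partial_{jb}u)=Z_{ia}(\partial_bW_j)+O(\|\phi\|).
\end{equation}
This matrix is invertible, and $\partial_{jb}I=\sum c_{ia}Z_{ia}(\partial_{jb}u)$.
\end{proof}

\section{The reduced functional}\label{s4}

Let $A$ be the energy of $U$ in the half-space, and set
\[
B=\frac12\int_{\R^{n-1}}U^2,\qquad c_1=\frac1B\int_{\R^{n-1}}f(U),\qquad\kappa=\frac{n-2}{48(n-1)(n-5)} .
\]

\begin{lem}\label{energy}
As $\delta\to0$, uniformly in $q$ and in small $\e$,
\[
J(W_{\delta,q})=A+B\big[\e\gamma(q)\delta-\kappa\cW(q)e(\delta)\big]+O(\e\delta^2)+o(e(\delta)).
\]
The remainder obeys the same bound after applying $\delta\partial_\delta$ or $\nabla_q$.
\end{lem}

The proof is in the Appendix. With several bubbles, the derivative of the energy in a single $q_i$ may be dominated by interactions. We therefore move all the bubbles near a point together, along a vector field which is conformal at that point. The interactions then cancel to leading order.

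In setting (L), let $\chi$ be a fixed radial cut-off function of $\xi/r$, equal to $1$ on $\Omega_{r/4}$ and supported in $\Omega_{r/2}$. Let $X$ be one of the fields
\[
X_0=\chi\,\xi\cdot\partial_\xi,\qquad X_a=r\chi\,\partial_{\xi_a}\quad(1\le a\le n-1).
\]
They are tangent to $\Sigma$. Put $\lambda=1$ for $X_0$ and $\lambda=0$ for the others. Define
\[
Du=Xu+\sigma u,\qquad\sigma=\frac1{p+1}|g|^{-1/2}\sum_{a=1}^{n-1}\partial_{\xi_a}\big(|g|^{1/2}X^a\big).
\]
On $\Sigma$ we have $(p+1)\sigma=\dv_\Sigma X$. Hence
\begin{equation}\label{inv}
\int_\Sigma f(u)Du=0,\qquad\int_\Sigma\big(f(u)D\varphi+f'(u)Du\,\varphi\big)=0 .
\end{equation}

\begin{prop}\label{bal}
Let $x$, $r$ and a configuration be as in \textup{(L)}. Let $u>0$ solve \eqref{proj} in $\Omega_{2r}$, with $c\to0$. Suppose that $r^m(u-\sum W_i)(r\,\cdot)$ converges in $H^1(B_2^+)$ to a function $w_0$ with $0\le w_0\le\theta$. Put
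\[
\mu=\max_{|\xi|=r}u,\quad\tau=\max_i\frac{\delta_i}r,\quad\eta=\sum_{i<j}\eta_{ij},\quad
S=\sum_i\big(\e\delta_i+e(\delta_i)+\mu\delta_i^m\big).
\]
Suppose that $\tau^{2m}=o(S)$, which is automatic if $r$ is fixed. Suppose also that either $c=0$ or $\eta\lesssim S$.

Then there is a function $w\asymp\mu$ on $\Omega_r$, with $|\nabla w(x)|\lesssim\mu/r$ and $r^mw(r\,\cdot)\to w_0$ in $C^1$ near $0$, such that
\begin{multline}\label{balance}
-\frac1BJ'(u)[Du]=\sum_i\Big[\e\delta_i(X+\lambda)\gamma-\kappa e(\delta_i)(X+4\lambda)\cW\\
-c_1\delta_i^m(X+m\lambda)w\Big](x)+o(S).
\end{multline}
If $r$ is fixed, then also
\begin{equation}\label{mass}
\int_{\Sigma\cap\Omega_r}f(u)\lesssim\mu^p+\sum_i\delta_i^m+o(S^{1/2}).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the background $w$.} By (F2), the rescaled $u$ tends to $w_0$ in $C^1_{loc}$ away from the origin. Thus $r^m\mu\le2\theta$. The Harnack inequality gives $u\ge\mu/C$ on $|\xi|=r$, with $C$ independent of $\theta$. Consider the problem
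\[
\Delta w=0\text{ in }\Omega_r,\qquad\partial_\nu w+h_\e w=f(w)\text{ on }\Sigma\cap\Omega_r,\qquad w=u\text{ on }|\xi|=r .
\]
A harmonic function with Neumann datum $b$ on $\Sigma$, and zero on $|\xi|=r$, is bounded by $Cr\|b\|_\infty$. So the contraction principle gives a solution with $|w|\le2\mu$. It differs by $O((\theta^{p-1}+\theta)\mu)$ from the harmonic function with the same values on $|\xi|=r$ and zero Neumann datum. Hence $w\asymp\mu$, and $|\nabla^lw|\lesssim\mu r^{-l}$ on $\Omega_{r/2}$.

The function $w_0$ solves the limit problem. We test the equation for the difference, whose potential is small. This gives $r^mw(r\,\cdot)\to w_0$ in $H^1(B_1^+)$, and then in $C^1$ near $0$.

\emph{Step 2: the remainder.} Keep the $Z_{ia}$ fixed and consider the map
\[
(\delta_j',q_j')_j\longmapsto\Big(Z_{ia}\big(u-w-\textstyle\sum_jW_{\delta_j',q_j'}\big)\Big)_{i,a}.
\]
In the variables $\log(\delta_j'/\delta_j)$ and $y_{q_j}(q_j')/\delta_j$, it converges in $C^1$ to a map with a nondegenerate zero at the origin. So it vanishes after a change of these variables by $o(1)$. This change affects neither the statement nor the proof of Lemma \ref{lin}, and we drop the primes. Put
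\[
W_0=w,\qquad\Psi=\sum_{i\ge0}W_i,\qquad\phi=u-\Psi,\qquad N=\sum_{0\le i<j}(W_iW_j)^{p/2}.
\]
Then $\|\phi\|\to0$ and $Z_{ia}(\phi)=0$. Integrals are now over $\Omega_r$ or $\Sigma\cap\Omega_r$, and $\|N\|$ is the norm in $L^{(p+1)/p}$ on the boundary. We have
\[
\int_\Sigma(wW_i)^{\frac{p+1}2}\lesssim(\mu\delta_i^m)^{\frac{p+1}2}\log\frac r{\delta_i},\qquad\mu\delta_i^m\le\Big(\frac{\delta_i}r\Big)^m .
\]
Together with \eqref{i2} and $p>1$, this gives
\begin{equation}\label{N}
\|N\|^2+\sum_{0\le i<j}\int_\Sigma(W_iW_j)^{\frac{p+1}2}=o(S+\eta).
\end{equation}

The function $\phi+(1-\chi)\sum_{i\ge1}W_i$ belongs to $\mathcal H$ and differs from $\phi$ by $O(\tau^m)$ in norm. Since $J'(w)=0$ on $\mathcal H$, Lemma \ref{lin}, \eqref{res} and \eqref{p1} give
\[
\|\phi\|\lesssim\sum\mathfrak r(\delta_i)+\|N\|+\tau^m+\|\phi\|^p .
\]
Therefore
\begin{equation}\label{phi}
\|\phi\|^2=o(S+\eta).
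\end{equation}

\emph{Step 3: an expansion.} Set $P(u,\varphi)=\langle u,D\varphi\rangle+\langle Du,\varphi\rangle$. Integration by parts gives
\begin{multline}\label{Pform}
P(u,\varphi)=\int_M\big(\mathcal L_Xg+(2\sigma-\dv X)g\big)(\nabla u,\nabla\varphi)+\int_M\nabla\sigma\cdot\nabla(u\varphi)\\
+\int_\Sigma\big(2\sigma h_\e-\dv_\Sigma(h_\e X)\big)u\varphi .
\end{multline}
In particular $|P(\phi,\phi)|\lesssim\|\phi\|^2$. Let $Y_i$, $i\ge0$, be smooth functions supported in $\Omega_{r/2}$ with $|Y_i|\lesssim W_i$, and let $Y=\sum Y_i$. By \eqref{inv},
\[
J'(u)[Du-Y]=\tfrac12P(u,u)-\langle u,Y\rangle+\int_\Sigma f(u)Y .
\]
Insert $u=\Psi+\phi$. Use $|f(u)-f(\Psi)-f'(\Psi)\phi|\lesssim\Psi^{p-2}\phi^2$, then \eqref{p1}, \eqref{p2}, \eqref{N} and \eqref{phi}. The result is
\begin{equation}\label{master}
J'(u)[Du-Y]=\sum_{i\ge0}\Big(J'(W_i)[DW_i-Y_i]+\ell_i(\phi)\Big)+\sum_{0\le i<j}T_{ij}+o(S+\eta),
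\end{equation}
where
\begin{align*}
\ell_i(\varphi)&=P(W_i,\varphi)-\langle Y_i,\varphi\rangle+\int_\Sigma f'(W_i)Y_i\varphi,\\
T_{ij}=T_{ji}&=\ell_i(W_j)-J'(W_i)[Y_j]+\int_\Sigma\big(f(W_j)Y_i+f'(W_j)W_iY_j\big).
\end{align*}
By \eqref{inv} we also have
\begin{equation}\label{ell}
\ell_i(\varphi)=J'(W_i)[D\varphi]+J''(W_i)[DW_i-Y_i,\varphi].
\end{equation}
These formulas hold for $X=0$, $D=0$ as well.

\emph{Step 4: we have $\eta+|c|\lesssim S$.} Fix $i\ge1$. In \eqref{master} take $X=0$, $Y_i=\chi\partial_aW_i$ and all other $Y_j=0$. By Lemma \ref{energy} and \eqref{res}, $J'(W_i)[Y_i]=O(S)$. The functional $J''(W_i)\partial_aW_i$ is $\partial_a$ of the residual, so it obeys \eqref{res}. The commutator with $\chi$ has norm $O(\tau^m)$. Hence $\ell_i(\phi)=o(S+\eta)$. For $j\ne i$, the term $J'(W_j)[Y_i]$ is zero if $j=0$, and is $o(\eta)$ otherwise by \eqref{i1}. Thus
\[
J'(u)[\chi\partial_aW_i]=-\sum_{j\ge1,\ j\ne i}\int_\Sigma f'(W_i)\,\partial_aW_i\,W_j+O(S)+o(\eta).
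\]
By \eqref{proj} and \eqref{i1} it follows that $|c|\lesssim S+\eta$. If $c=0$, order the bubbles so that $\delta_1\ge\delta_2\ge\cdots$, and take $a=0$. By \eqref{i3},
\[
\sum_{1\le j<i}\eta_{ij}\lesssim\sum_{j>i}\eta_{ij}+S+o(\eta).
\]
Descending induction on $i$ gives $\eta\lesssim S$. So in both cases $\eta+|c|\lesssim S$ and $\|\phi\|^2=o(S)$. This proves \eqref{mass}.

\emph{Step 5: moving the bubbles.} Let a dot denote the derivative in the parameters along $\dot q_i=X(q_i)$, $\dot\delta_i=\lambda\delta_i$. Now choose
\[
Y_0=Dw,\qquad Y_i=DW_i+\chi\dot W_i\quad(i\ge1).
\]
Put $\omega=r^{-1}\big(|\xi|+\max_i(\delta_i+d(q_i,x))\big)$, so that $\rho_i\lesssim r\omega$. The tangential derivatives of the coefficients of $g$ vanish at $x$. Therefore
\begin{equation}\label{conf}
|\mathcal L_Xg-2\lambda g|+|\dv X-n\lambda|+|\sigma-m\lambda|\lesssim\omega,\qquad|\nabla\sigma|\lesssim r^{-1}.
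\end{equation}
We claim that, for any family $s=\cO(\delta^\alpha\rho^\beta)$ and $i\ge1$,
\begin{equation}\label{move}
|Xs_i+\dot s_i|\lesssim\delta_i^\alpha\rho_i^\beta,\qquad|Y_i|+\rho_i|\nabla Y_i|\lesssim\omega W_i .
\end{equation}

Where $\chi\ne1$ we have $\rho_i\gtrsim r$, and each term obeys the bound separately. Elsewhere let $\Phi_t$ be the flow of $X$, and regard
\[
\Xi=\frac d{dt}\Big|_{t=0}y_{\Phi_t(q_i)}\circ\Phi_t
\]
as a function of $y=y_{q_i}$. Then
\[
Xs_i+\dot s_i=\Xi\cdot\nabla_ys+X(q_i)\cdot\partial_qs+\lambda\delta\partial_\delta s .
\]
We have $\Xi(0)=0$, $|\nabla\Xi|\lesssim1$ and $|\nabla^2\Xi|\lesssim r^{-1}$. This proves the first bound.

The differential of $y_q$ at $q$ is an isometry for every $q$. So the symmetric part of $\nabla\Xi(0)$ is $\frac12\mathcal L_Xg(q_i)$. Also $\Xi$ is tangent to the boundary. Hence $\Xi$ is the sum of $\lambda y$, of an infinitesimal rotation in $z$, and of a field which is $O(\omega|y|)$ with gradient $O(\omega)$. The function $\delta^{-m}U(y/\delta)$ is annihilated by rotations in $z$ and by $y\cdot\nabla+m+\delta\partial_\delta$. The second bound now follows from \eqref{symb} and \eqref{conf}.

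\emph{Step 6: the terms of \eqref{master}.} Since $\omega\to0$ on the support of $Z_{ia}$, we have $Z_{ia}(Y)\to0$. So $J'(u)[Y]=o(|c|)=o(S)$.

For $i=0$ we have $DW_0-Y_0=0$, and $\ell_0=0$ by \eqref{ell}. For $i\ge1$,
\[
J'(W_i)[DW_i-Y_i]=-J'(W_i)[\dot W_i]+O(\tau^{2m}).
\]
By Lemma \ref{energy}, this produces the first two terms in \eqref{balance}.

Next, $\ell_i(\varphi)=J'(W_i)[D\varphi]-J''(W_i)[\dot W_i,\chi\varphi]+O(\tau^m\|\varphi\|)$. Let $s_i$ be one of the two densities of $J'(W_i)$. After an integration by parts, the corresponding density of the first two terms is $-(Xs_i+\chi\dot s_i)+O(|s_i|)$. By \eqref{move} it obeys \eqref{res}. Hence $\ell_i(\phi)=o(S)$.

For $i,j\ge1$, formulas \eqref{Pform}, \eqref{conf} and \eqref{move} give
\[
|T_{ij}|\lesssim\int_M\omega\frac{W_iW_j}{\rho_i\rho_j}+\int_\Sigma\omega\,(W_i^pW_j+W_iW_j^p)+\int_\Sigma W_iW_j .
\]
The last integral is $o(\eta_{ij})$ by \eqref{i1}. Fix $\vartheta>0$. In the other two, the region $\omega\le\vartheta$ contributes $O(\vartheta\eta_{ij})$. On its complement $\rho_i,\rho_j\gtrsim\vartheta r$, so the contribution is $O_\vartheta(\tau^{2m})$. Thus $T_{ij}=o(S)$.

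Finally $\ell_0=0$ and $J'(w)[Y_j]=0$, so
\[
T_{0j}=\int_\Sigma\big(f(W_j)Dw+f'(W_j)wY_j\big)=Bc_1\delta_j^m\,Dw(x)+o(\mu\delta_j^m).
\]
Since $Dw(x)=(X+m\lambda)w(x)$, this is the third term in \eqref{balance}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{weak}: completed}\label{s5}

We treat both theorems together, allowing $v_0=0$. Define
\[
(K,s,e_K(\delta))=\begin{cases}
(\kappa\cW,\ 4,\ e(\delta))&\text{if }n\ge11\text{ or }v_0=0,\\
(\kappa\cW+4c_1v_0,\ 4,\ e(\delta))&\text{if }n=10,\\
(c_1v_0,\ m,\ \delta^m)&\text{if }n\le9\text{ and }v_0>0 .
\end{cases}
\]
For $n=10$ one has $B=\pi^5/5376$, $c_1=1792$ and $\kappa=1/270$. So in all cases $K>0$, and $\Gamma$ is a positive constant multiple of $\gamma K^{-1/s}$.

Let $u=v_0+\sum W_i+o(1)$ be a positive solution of \eqref{proj} on $M$, with $c\to0$. Suppose that Proposition \ref{bal} applies, with a small fixed $r$, around each concentration point. Let $\bar\delta$ be the largest scale in the whole configuration. We claim that, if $c=0$ or $e(\bar\delta)\lesssim\e\bar\delta$, then around each point
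\begin{multline}\label{law}
-\frac1BJ'(u)[Du]=\sum_i\big[\e\delta_i(X+\lambda)\gamma-e_K(\delta_i)(X+s\lambda)K\big](x)\\
+o\Big(\sum_i\big(\e\delta_i+e_K(\delta_i)\big)\Big).
\end{multline}
The sums run over the bubbles at that point.

Indeed, $w\to v_0$ in $C^1$ near $x$. Moreover $\delta^m=o(e(\delta))$ if $n\ge11$, $\delta^m=4e(\delta)$ if $n=10$, and $e(\delta)=o(\delta^m)$ if $n\le9$. So \eqref{law} follows from \eqref{balance}, unless $n\le9$ and $v_0=0$.

In that case $\mu\to0$. By the Harnack inequality $u\asymp\mu$ outside the half-balls, and the numbers $\mu$ of the different points are comparable. Test \eqref{proj} with the constant $1$ and use \eqref{mass}:
\[
\mu\lesssim\int_\Sigma h_\e u\lesssim\mu^p+\bar\delta^m+o\Big(\big(\e\bar\delta+e(\bar\delta)+\mu\bar\delta^m\big)^{1/2}\Big).
\]
Multiplying by $\bar\delta^m$ gives $\mu\bar\delta^m=o(\e\bar\delta+e(\bar\delta))$. If $c=0$, apply \eqref{balance} with $X_0$ at the point which carries $\bar\delta$. As $\cW>0$, it gives $e(\bar\delta)\lesssim\e\bar\delta$. So under either assumption $\mu\bar\delta^{m-1}=o(\e)$. Hence $\mu\delta_i^m=o(\e\delta_i)$ for every $i$, and \eqref{law} follows.

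\begin{proof}[Proof of \textup{(i)}]
By (F1), Proposition \ref{bal} applies to $u=v_\e$, with $c=0$, at each blow-up point $x=q$. The left side of \eqref{law} vanishes. Divide the pair $\big(\e\sum\delta_i,\sum e_K(\delta_i)\big)$ by the sum of its entries, and let $(\alpha,\beta)$ be a limit. Then $\alpha,\beta\ge0$, $\alpha+\beta=1$ and
\[
\alpha\gamma(q)=s\beta K(q),\qquad\alpha\,d\gamma(q)=\beta\,dK(q).
\]
Since $K(q)>0$, we have $\alpha>0$. Thus $\gamma(q)\ge0$, and $sK\,d\gamma=\gamma\,dK$ at $q$. This says that $d\Gamma(q)=0$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}]
We place one tower near each prescribed point and find a critical point of the function $I$ of Proposition \ref{red}. We describe one tower, of height $k$, and omit the index of the point.

\emph{Step 1: the parameters.} Choose a compact set $\mathcal A\times\mathcal D\subset\{\gamma>0\}$, with $\mathcal D$ a disc. We require that $\nabla\Gamma$ point strictly inward on $\partial\mathcal A\times\mathcal D$ and strictly outward on $\mathcal A\times\partial\mathcal D$. In (ii) take a product of small discs of equal radius in the negative and positive eigenspaces of the Hessian. In (iii) take $\mathcal A=\{\Gamma\ge\Gamma_0\}$, for a regular value $\Gamma_0\in(0,\max\Gamma)$, and let $\mathcal D$ be a point.

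The parameters of the tower are, in this order,
\[
q_1,\ t_1,\ z_2,\ t_2,\ \dots,\ z_k,\ t_k,
\]
with $q_1\in\mathcal A\times\mathcal D$, $|t_j-1|\le\varsigma$ and $|z_j|\le\frac12$. Here $z_j\in T_{q_1}\Sigma$, and nearby tangent spaces are identified by parallel transport. Define $q_j$ by $y_{q_{j-1}}(q_j)=(\delta_{j-1}z_j,0)$. Set $\delta_j=t_j\hat\delta_j$, where the $\hat\delta_j$ are the small positive solutions of
\begin{equation}\label{scales}
\e\gamma(q_1)\hat\delta_1=sK(q_1)e_K(\hat\delta_1),\qquad
\e\gamma(q_1)\hat\delta_j=mc_1U(z_j,0)\Big(\frac{\hat\delta_j}{\delta_{j-1}}\Big)^m .
\end{equation}
Then $\delta_j/\delta_{j-1}\to0$, and $\eta_{ij}\lesssim\e\delta_j$ for $i<j$. Also $e(\delta_1)\lesssim\e\delta_1$, and $e(\delta_j)=o(\e\delta_j)$ for $j\ge2$. Let $\mathcal B$ be the compact set of parameters of all the towers.

Let $u$ be given by Proposition \ref{red}. No smaller bubble concentrates near the support of $Z_{ia}$, so $u/W_i\to1$ there by (F2). Hence $f(u)+\sum c_{ia}Z_{ia}\ge0$. By the maximum principle $u$ is positive, and so it is smooth.

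\emph{Step 2: the balance on each floor.} Fix a small $r_1>0$. For each $j$ apply Proposition \ref{bal} to the bubbles $i\ge j$ of the tower, with $x=q_j$. Take $r=r_1$ if $j=1$, and $r=r_1\delta_{j-1}$ if $j\ge2$. The $Z_{ia}$ of all other bubbles vanish on $\Omega_{2r}$, and $\eta\lesssim\e\delta_j\le S$. For $j\ge2$ the limit is $w_0=r_1^mU((z_j,0)+r_1\,\cdot)$. In that case $S\asymp\e\delta_j\asymp\tau^m$, so $\tau^{2m}=o(S)$.

Let $D_{ja}$ be the operator $D$ of the field $X_a$ on floor $j$, and set
\[
F_{ja}=-\frac{J'(u)[D_{ja}u]}{B\e\gamma(q_1)\delta_j}.
\]
By \eqref{law}, \eqref{balance} and \eqref{scales}, up to $o(1)$ uniformly on $\mathcal B$,
\begin{equation}\label{F}
\begin{aligned}
F_{10}&=1-t_1^{s-1},&(F_{1a})_{a\ge1}&=r_1\Big(\nabla\log\gamma-\frac{t_1^{s-1}}s\nabla\log K\Big)(q_1),\\
F_{j0}&=1-t_j^{m-1},&(F_{ja})_{a\ge1}&=\frac{2r_1t_j^{m-1}}{1+|z_j|^2}\,z_j\qquad(j\ge2).
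\end{aligned}
\end{equation}

\emph{Step 3: the $F_{ja}$ are derivatives of $I$.} By \eqref{mat} there is a unique continuous vector field $V_{ja}$ on $\mathcal B$ such that $Z(du(V_{ja}))=-Z(D_{ja}u)$ for each constraint $Z=Z_{ib}$. By \eqref{proj},
\begin{equation}\label{dI}
dI(V_{ja})=B\e\gamma(q_1)\delta_j\,F_{ja}.
\end{equation}
Let the dot move the bubbles $i\ge j$ of this tower as in Step 5 above, and keep all others fixed. Since $Z(\phi)=0$ identically,
\[
Z(\dot u+Du)=Z(\dot\Psi+D\Psi)-\int_\Sigma(\dot Z+XZ+p\sigma Z)\,\phi .
\]
The integral is $O(\|\phi\|)$ by \eqref{move} if bubble $i$ moves, and it is zero otherwise. Each $\dot W_l+DW_l$ is $O(W_l)$, and for $l=i$ it is $o(W_i)$ on the support of $Z$. So $Z(\dot u+Du)\to0$ by \eqref{i1}. Thus $V_{ja}$ differs from the dot by $o(1)$ in the frame $(\partial_{ib})$.

In the coordinates of $\mathcal B$ this gives the following, up to $o(1)$. The field $V_{j0}$ changes $\log t_j$ at rate $1$. For $a\ge1$, the field $V_{ja}$ moves $z_j$ (or $q_1$, if $j=1$) with velocity $r_1$ in the $a$th direction. Each field fixes the earlier variables of its tower, and the variables of the other towers. It moves the later variables at a bounded rate, because $|\Xi(y)|\lesssim|y|$. In particular the $V_{ja}$ form a basis.

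\emph{Step 4: a critical point.} Summing over all towers and floors, define
\[
\mathcal V=\sum\Big(L^{2j-1}\sum_{a\ge1}F_{ja}V_{ja}+L^{2j}F_{j0}V_{j0}\Big).
\]
This field does not depend on the choice of frames. Choose $\varsigma$ small, then $L$ large, then $\e$ small. By Step 3, on each face of $\mathcal B$ the normal component of $\mathcal V$ is dominated by the term of the variable which defines that face. By \eqref{F}, $\mathcal V$ points strictly inward on the faces $|t_j-1|=\varsigma$ and $q_1\in\partial\mathcal A\times\mathcal D$. It points strictly outward on the remaining faces, whose union we call $\mathcal B^-$.

Suppose that $I$ has no critical point in $\mathcal B$. Then $dI(\mathcal V)>0$ by \eqref{dI}. Replace $\mathcal V$ by a smooth field with the same strict inequalities. Every orbit leaves $\mathcal B$ through $\mathcal B^-$, at a time which depends continuously on the starting point. So $\mathcal B^-$ is a deformation retract of $\mathcal B$; this is Wa\.zewski's principle. But $\mathcal B$ is a disc bundle, possibly of rank zero, and $\mathcal B^-$ is its sphere bundle. The Thom isomorphism gives $H_*(\mathcal B,\mathcal B^-;\mathbb Z_2)\ne0$, a contradiction.

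At a critical point, $u$ solves \eqref{P} and all the $F_{ja}$ vanish. By \eqref{F} we have $t_j\to1$, $z_j\to0$ and $\nabla\Gamma(q_1)\to0$. This proves (ii), with the rates \eqref{scales}. For (iii), let $\Gamma_0$ tend to $\max\Gamma$ slowly as $\e\to0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{energy}]
By \eqref{symb}, $\frac\e2\int_\Sigma\gamma W_{\delta,q}^2=B\e\gamma(q)\delta+O(\e\delta^2)$. We compute the rest of $J$ in the metric $\tilde g$, on a half-ball $|y|\le r_0$ where $\chi_0=1$. The complement, and all boundary terms on $|y|=r_0$, contribute $O(\delta^{n-2})$.

Expand the metric and the nonlinearity, counting the correction as a term of order two. The terms of order at least five have densities $\cO(\delta^{n-2}\rho^{7-2n})$ in the interior and $\cO(\delta^{n-2}\rho^{8-2n})$ on the boundary. Their integrals are $O(\delta^{n-2}+\delta^5|\log\delta|)=o(e(\delta))$. By the definition of $\cO$, all these bounds persist under $\delta\partial_\delta$ and $\nabla_q$.

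The terms of order two and three vanish, by \eqref{av1} and because $\operatorname{av}v_q=0$. By Lemma \ref{corr}, the terms of order four which contain $v_q$ add up to $\delta^4$ times
\[
\int t^2E_{ab}\,\partial_{z_a}U\,\partial_{z_b}v_q+\frac12\int|\nabla v_q|^2-\frac12\int_{t=0}f'(U)v_q^2=-\frac12\int t^2H_0v_q .
\]
Let $G_1$ and $G_2$ be the polynomials on the right of \eqref{av1} and \eqref{av2}. The whole term of order four is
\begin{equation}\label{four}
\delta^4\int_{|y|\le r_0/\delta}\Big(\frac{(n-2)^2}2\,\frac{G_1}{Q^n}+\frac{n-2}{8(n-1)}G_2U^2-\frac12t^2H_0v_q\Big).
\end{equation}

Let $n\ge7$. We may integrate over $\R^n_+$, at a cost $O(\delta^{n-2})$. Beta integrals give $I_1:=\int t^2U^2=\frac{4B}{(n-4)(n-5)(n-6)}$ and
\begin{gather*}
\int|z|^2U^2=\frac{(n-1)(n-4)}2I_1,\\
\int\frac{t^2|z|^4}{Q^n}=\frac{n+1}{4(n-2)}I_1,\qquad\int\frac{t^4|z|^2}{Q^n}=\frac3{(n-2)^2}I_1 .
\end{gather*}
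So $T$ cancels, as in \cite{M,GMP2}, and the first two terms in \eqref{four} integrate to
\begin{equation}\label{raw}
-I_1\Big(\frac{(n-2)(n-4)}{192(n-1)}|\bar W|^2+\frac{n-8}{8(n-1)}|E|^2\Big).
\end{equation}

For the third term take the Fourier transform in $z$. Then $\hat U$ is a constant multiple of $|\xi|^{-1}e^{-(1+t)|\xi|}$, and $\hat H_j=-E_{ab}\xi_a\xi_b|\xi|^{-j}\hat U$. The mean of $(E_{ab}\xi_a\xi_b)^2$ on the unit sphere is $2|E|^2/(n^2-1)$. Moreover
\[
\int_0^\infty\!\!\int_0^\infty t^\alpha k^\beta e^{-2k(1+t)}\,dk\,dt=\frac{\alpha!\,(\beta-\alpha-1)!}{2^{\beta+1}} .
\]
Applying Plancherel's formula also to $I_1$, we find
\[
\int t^{l+2}H_0H_j=\frac{2|E|^2I_1}{n^2-1}\;2^{j-5}(l+2)!\,\frac{(n-3-l-j)!}{(n-7)!}.
\]
The four terms of $v_q$ with $l+j=4$ contribute $\frac54+\frac34+\frac38+\frac14=\frac{21}8$. Hence
\begin{align*}
\int t^2H_0v_q&=\frac{2|E|^2I_1}{n^2-1}\Big[\frac{21}8+(n-6)\Big(\frac{b_3}2+\frac{(n-5)b_2}4+\frac{(n-5)(n-4)b_1}8\Big)\Big]\\
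&=\frac{|E|^2I_1}{12(n^2-1)}\Big[63+\frac{(n-6)(3n^2-15n+20)}{(n-1)(n-2)}\Big].
\end{align*}
Subtracting half of this from \eqref{raw}, we obtain
\[
-I_1\Big(\frac{(n-2)(n-4)}{192(n-1)}|\bar W|^2+\frac{(n-3)(3n^3-18n^2+21n+14)}{24(n^2-1)(n-1)(n-2)}|E|^2\Big).
\]
Since $E=\frac{n-2}{n-3}W_\nu$, this equals $-B\kappa\cW/(n-6)$.

Let $n=6$. The integrand in \eqref{four} is $O((1+|y|)^{-6})$. So $\delta\partial_\delta$ of the integral is $O(1)$, and replacing the half-ball by the slab $0\le t\le1/\delta$ changes the integral by $O(1)$. In the computation above, the integration in $z$ leaves a combination of functions $t^\alpha(1+t)^{-\beta-1}$ with $\beta-\alpha\ge n-6$. Its coefficients are regular at $n=6$. The terms with $\beta-\alpha=n-6$ are those whose integral over $(0,\infty)$ has a pole at $n=6$, with residue $1$. For $n=6$ they integrate over the slab to $\log(1/\delta)+O(1)$, and the others integrate to $O(1)$. So the integral in \eqref{four} is $-B\kappa\cW\log(1/\delta)+O(1)$.

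In both cases \eqref{four} depends on $q$ only through $T$, $|E|^2$ and $|\bar W|^2$, so its expansion can be differentiated in $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
\emph{The manifold.} Start from the product metric on $M=S^1\times S^{n-2}\times[-L,L]$. It has positive type and totally geodesic boundary. Moreover $W_\nu=-\frac1{n-2}\mathring{\mathrm{Ric}}\ne0$, where $\mathring{\mathrm{Ric}}$ is the trace-free Ricci tensor of $S^1\times S^{n-2}$.

For $\e=0$ there is a solution $C\cosh(\alpha x_n)$, with $\alpha^2=\frac{n-2}{4(n-1)}R_g$. It is degenerate only if $p\alpha\tanh(\alpha L)$ equals $\beta\tanh(\beta L)$ or $\beta\coth(\beta L)$, where $\beta^2-\alpha^2$ is a Laplace eigenvalue of $S^1\times S^{n-2}$. Letting $L\to0$ and $L\to\infty$ shows that none of these analytic identities holds for all $L$. So we can fix $L$ for which the solution is nondegenerate.

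Let $t$ be the distance to the boundary, and let $\psi>0$ be a nonconstant function on $S^{n-2}$. Add $t^2\chi_0(t/\varsigma)\,\psi\,\mathring{\mathrm{Ric}}$ to the metric. The boundary keeps its metric and remains totally geodesic, while $W_\nu$ is multiplied by $1+(n-3)\psi$. As $\varsigma\to0$, the metric and its scalar curvature converge uniformly to those of the product. So for small $\varsigma$ there is a nondegenerate solution $v_0$ whose trace is close to a constant in $L^2$. The function $\cW$ is positive, independent of $\varsigma$, and nonconstant on each component of $\Sigma$.

\emph{Bounded energy, $n\le10$.} For small $\varsigma$, the function $K^{1/s}\cW^{-1/4}$ has nonzero differential at some point $q$. Choose $\gamma>0$ so that $q$ is a nondegenerate critical point of $\gamma K^{-1/s}$. Theorem \ref{weak} gives solutions which blow up at $q$, and $d(\gamma\cW^{-1/4})(q)\ne0$.

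\emph{Unbounded energy, any $n\ge6$.} We keep this metric, and restore the term with $R_g$ in $\langle\cdot,\cdot\rangle$. The estimates \eqref{res} and Lemmas \ref{inter} and \ref{energy} do not depend on the conformal normalization. The $S^1$-orbits in $\Sigma$ are geodesics of length $2\pi$. Choose an invariant $\gamma>0$ which attains its maximum on a single orbit $\mathcal C$, with $d\cW\ne0$ along $\mathcal C$.

Fix a small $\e$ and let $k\to\infty$. Let $q_1,\dots,q_k$ be the $\mathbb Z_k$-orbit of a point $q\in\Sigma$. For $a$ in a compact subinterval of $(0,\infty)$, put
\[
\delta=a\,k^{-\frac{n-2}{n-3}},\qquad\vartheta=k\delta\to0,\qquad\Psi=\sum_{i=1}^kW_{\delta,q_i}.
\]
Thus $\vartheta^{n-2}\asymp\delta$. Let $\Sigma_1$ be the part of $\Sigma$ whose $S^1$-coordinate is within $\pi/k$ of that of $q_1$. Summing the tails, on $\Sigma_1$ we have
\begin{equation}\label{tails}
\Psi':=\Psi-W_1\lesssim\delta^mk(\rho_1+k^{-1})^{3-n},\qquad\rho_1\Psi^{p-1}\lesssim\delta/\rho_1+\vartheta .
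\end{equation}
Integrating separately over $\rho_1\le1/k$ and $\rho_1\ge1/k$ gives
\begin{equation}\label{cell}
\int_{\Sigma_1}\Big((\Psi^{p-1}\Psi')^{\frac{p+1}p}+\Psi^{p-1}(\Psi')^2+\Psi(\Psi')^p\Big)\lesssim\vartheta^{n-1}.
\end{equation}
Hence $\|J'(\Psi)\|\lesssim k\,\mathfrak r(\delta)+(k\vartheta^{n-1})^{p/(p+1)}\lesssim\vartheta$.

For $\mathbb Z_k$-invariant data, Lemma \ref{lin} holds uniformly in $k$. To see this, repeat its proof with the normalization $\|\varphi\|^2+|c|^2=k$. Use Hardy's inequality
\[
\int_M\frac{\varphi^2}{d^2}+\int_\Sigma\frac{\varphi^2}d\lesssim\|\varphi\|^2,
\]
where $d$ is the distance to the $S^1$-orbit of $q$. It shows that the rescaled weak limit at $q_1$ lies in $\dot H^1(\R^n_+)$. As before, this limit vanishes and $c_{1a}\to0$. Hardy's inequality and \eqref{tails} then give $\int_{\Sigma_1}\Psi^{p-1}\varphi^2\to0$, and testing with $\varphi$ gives a contradiction. They also bound $J''(\Psi)$ uniformly.

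So Proposition \ref{red} holds among invariant functions, with $\|\phi\|\lesssim\vartheta$ and $I=J(\Psi)+O(\vartheta^2)$. Taylor's formula on $\Sigma_1$ and \eqref{cell} give
\[
\frac1kJ(\Psi)=J(W_1)+\frac12J'(W_1)[\Psi']-\frac12\int_\Sigma f(W_1)\Psi'+O(\vartheta^{n-1}).
\]
By \eqref{i1} the second term is $O(\vartheta^{n-2}/k)$. In the third, each of the two $j$th neighbours of $q_1$ contributes $(Bc_1+o(1))(\vartheta/2\pi j)^{n-2}$ to the integral, and \eqref{i1} provides a summable bound. Therefore, for a constant $C_n>0$,
\[
\frac Ik=A+k^{-\frac{n-2}{n-3}}\big(B\e\gamma(q)a-C_na^{n-2}+o(1)\big).
\]

If the interval for $a$ is large enough, $I$ has an interior maximum, and the corresponding $q$ approaches $\mathcal C$ as $k\to\infty$. Now choose $k=k(\e)$ large and let $\e\to0$. The solutions blow up at every point of $\mathcal C$. There $d\gamma=0$ and $d\cW\ne0$, so $d(\gamma\cW^{-1/4})\ne0$.
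\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} S. Almaraz, \emph{A compactness theorem for scalar-flat metrics on manifolds with boundary}, Calc. Var. Partial Differential Equations 41 (2011).
\bibitem{APS} S. Almaraz, \emph{The asymptotic behavior of Palais--Smale sequences on manifolds with boundary}, Pacific J. Math. 269 (2014); arXiv:1508.01058.
\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.
\bibitem{BM} S. Brendle, F. C. Marques, \emph{Recent progress on the Yamabe problem}, in Surveys in geometric analysis and relativity, International Press, 2011.
\bibitem{D} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. 63 (2003).
\bibitem{E} J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. 136 (1992).
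\bibitem{EPV} P. Esposito, A. Pistoia, J. V\'etois, \emph{The effect of linear perturbations on the Yamabe problem}, Math. Ann. 358 (2014).
\bibitem{GM1} M. Ghimenti, A. M. Micheletti, \emph{A compactness result for scalar-flat metrics on manifolds with umbilic boundary}, arXiv:1903.10990.
\bibitem{GM2} M. Ghimenti, A. M. Micheletti, \emph{Compactness results for linearly perturbed Yamabe problem on manifolds with boundary}, arXiv:1912.11482.
\bibitem{GM3} M. Ghimenti, A. M. Micheletti, \emph{Blowing up solutions for supercritical Yamabe problems on manifolds with umbilic boundary}, arXiv:2009.00422.
\bibitem{GMP1} M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{Linear perturbation of the Yamabe problem on manifolds with boundary}, J. Geom. Anal. 28 (2018); arXiv:1611.01336.
\bibitem{GMP2} M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{Blow-up phenomena for linearly perturbed Yamabe problem on manifolds with umbilic boundary}, J. Differential Equations 267 (2019); arXiv:1804.05559.
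\bibitem{GKMW1} L. Gong, S. Kim, M. Musso, J. Wei, \emph{On critical dimensions for compactness in the boundary Yamabe problem, I}, arXiv:2609.39945.
\bibitem{GKMW2} L. Gong, S. Kim, M. Musso, J. Wei, \emph{On critical dimensions for compactness in the boundary Yamabe problem, II}, arXiv:2610.10485.
\bibitem{KMW} S. Kim, M. Musso, J. Wei, \emph{Compactness of scalar-flat conformal metrics on low-dimensional manifolds with constant mean curvature on boundary}, arXiv:1906.01317.
\bibitem{M} F. C. Marques, \emph{Existence results for the Yamabe problem on manifolds with boundary}, Indiana Univ. Math. J. 54 (2005).
\bibitem{MPV} F. Morabito, A. Pistoia, G. Vaira, \emph{Towering phenomena for the Yamabe equation on symmetric manifolds}, arXiv:1603.01538.
\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018).
\bibitem{PV} A. Pistoia, G. Vaira, \emph{Clustering phenomena for linear perturbation of the Yamabe equation}, arXiv:1511.07028.
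\bibitem{P} B. Premoselli, \emph{Towers of bubbles for Yamabe-type equations and for the Br\'ezis--Nirenberg problem in dimensions $n\ge7$}, arXiv:2009.01515.
\bibitem{V} G. Vaira, \emph{Blow-up phenomena for a boundary Yamabe problem with umbilic boundary}, arXiv:2508.10387.
\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. 258 (2010).
\end{thebibliography}

\end{document}
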